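\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\kt}{\mathrm{kt}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\cO}{\mathcal O}
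\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Strict homotopy invariance in the Kummer tame topology]
{Strict homotopy invariance in the Kummer tame topology, and the tame motivic localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the strict homotopy invariance theorem for framed presheaves, with integral coefficients and over any field, from the Nisnevich topology to a topology that contains all tame \'etale coverings. We call it the Kummer tame topology. In positive characteristic the theorem is false for the tame topology of H\"ubner and Schmidt itself, and the Kummer tame topology is the coarsest refinement for which it is true. As an application, the tame motivic localisation of a homotopy invariant framed presheaf is computed by a single sheafification. Resolution of singularities is not used.
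\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A motivic homotopy category is built by two localisations, one along the affine line and one along a Grothendieck topology. It becomes computable when the second does not undo the first. For presheaves with framed transfers and the Zariski or Nisnevich topology this is the strict homotopy invariance theorem, which Druzhinin \cite{Dru} obtained with integral coefficients over any field $k$. For the \'etale topology the theorem holds only after inverting the characteristic exponent $p$ of $k$, because of the Artin--Schreier coverings of $\A^1$. We show that all tame \'etale coverings can be added to the Nisnevich topology without inverting $p$, provided that one further covering is added with them. This further covering cannot be omitted.

Call a field over $k$ \emph{Kummer closed} if it has a valuation, trivial on $k$, with strictly henselian valuation ring and divisible value group. A \emph{Kummer tame covering} is a family of smooth morphisms that is jointly surjective on points with values in such fields. The resulting topology $\kt$ on $\Sm_k$ lies between the tame topology of \cite{HS} and the \'etale topology.

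\begin{theorem*}[Theorem \ref{th:main}]
Let $F$ be an $\A^1$-invariant quasi-stable framed linear presheaf over a field $k$. Then for all $X\in\Sm_k$ and $n\geq 0$ the projection induces an isomorphism
\[H^n_\kt(X,F_\kt)\cong H^n_\kt(\A^1\times X,F_\kt).\]
\end{theorem*}

The choice of the topology is forced.

\begin{theorem*}[Theorem \ref{th:tame}]
Let $p>1$.
\begin{enumerate}
\item There is an $\A^1$-invariant presheaf with transfers whose tame sheafification is not $\A^1$-invariant. Every refinement of the tame topology for which the above theorem holds, even for $n=0$ only, refines $\kt$.
\item Every $\A^1$-invariant tame sheaf of spectra on $\Sm_k$ is a $\kt$-sheaf.
\item For $F$ as above, $R\Gamma_\kt(-,F)$ is the tame motivic localisation of $F$.
\end{enumerate}
\end{theorem*}

\subsection{Strict homotopy invariance beyond the Nisnevich topology}
Over perfect fields the Zariski and Nisnevich theorems are due to Voevodsky \cite{Voe} for finite transfers, and to Garkusha and Panin \cite{GP1} for framed ones, with complements in \cite{DP,EHKSY}. Imperfect fields are treated with $\Z[1/p]$-coefficients in \cite{Sus,Gar} and integrally in \cite{Dru}. For finer topologies below the \'etale one we know of the following cases:
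\begin{enumerate}
\item the \'etale topology away from $p$, by rigidity, see \cite{MVW}, \cite[Appendix D]{BVK}, and \cite{DS} for framed presheaves;
\item the tame topology and $F=\Z/p^m$, assuming resolution of singularities \cite[15.4]{HS};
\item the tame topology and $F=W_m\Omega^r_{\log}$, under the same assumption \cite{Mer}.
\end{enumerate}
Categories of tame motives and tame motivic spectra are studied by Merici \cite{Mer}, who leaves open a related question on log \'etale sheafification for general coefficients.

For $p=1$ our topology is the \'etale one, so the new content of the theorem is its $p$-primary part. This part is not seen by the Nisnevich topology. For example, for smooth proper $X$ the group $H^1_\kt(X,\Z/p)$ is all of $H^1_{\text{\'et}}(X,\Z/p)$. We do not know whether $\kt$ is also the finest topology below the \'etale one for which the theorem holds.

\subsection{Key construction and applications}
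The additional covering is a family of genus one curves over $\Gm$ that forces valuations to be divisible by $p$. It plays the role of the $\mu_p$-coverings in Kato's Kummer flat topology \cite{Kat2}. Since it has positive relative dimension, the $\kt$-cohomology of a line is not computed on curves. The following homotopy brings us back to curves.

\begin{proposition*}[Proposition \ref{prop:pencil}]
Let $T/k$ be separable and Kummer closed, let $G$ be a framed linear presheaf with $G_\kt=0$, and let $\gamma$ be a tame cohomology class on $\A^1_T$ with coefficients in $G$. There is a framed homotopy $c$ over $T(u)$ that moves the generic point $u$ of $\A^1_T$ to closed points, such that $c^*\gamma$ vanishes over every separable Kummer closed extension of $T(u)$.
\end{proposition*}

It is the usual pencil joining a monic polynomial to a power of the variable, as in \cite[Appendix C]{Dru}, reparametrised by a power of Frobenius. Besides the computation of the localisation, the main theorem gives the exactness of Cousin complexes for $\kt$-cohomology, see Corollary \ref{cor:cousin}.

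\subsection{Proof strategy and overview}
We argue by induction on $n$. Section \ref{sect:framed} recalls the quoted results, and Section \ref{sect:top} constructs transfers on $\kt$-cohomology. In Section \ref{sect:inj} we deduce injectivity in degree $n$ from invariance in lower degrees. This combines Gabber's $\PP^1$-argument \cite{CHK} with Druzhinin's idea of treating supports finite over the base first. Section \ref{sect:cech} deals with classes that come from the tame topology. As in \cite{SV}, the motive of a curve is controlled by the multiplicative group of its function field, and the input is a Tsen theorem for tame coverings, proved in Appendix \ref{app:tsen}. Section \ref{sect:pencil} constructs the homotopy above, and Section \ref{sect:main} proves the main theorem. Section \ref{sect:tame} treats the tame topology. Appendix \ref{app:val} contains two lemmas on valued fields.

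\subsection{Conventions}
We fix a subfield $k_0\subset k$. The statements above are the case $k_0=k$, but the proof enlarges $k$ while keeping $k_0$. Valuations have any rank and may be trivial. Outside Appendix \ref{app:tsen} they are trivial on $k_0$. A valued field $Q$ has valuation $v$, valuation ring $\cO_Q$ and value group $\Gamma_Q$.

A \emph{pro-smooth} scheme is the limit of a cofiltered system in $\Sm_k$ with affine transition maps. Smooth schemes over a separable extension of $k$ are examples; separable extensions need not be algebraic or finitely generated. Presheaves, including cohomology presheaves, and framed correspondences are extended to pro-smooth schemes by passing to the limit. We write $H^n_\tau(X,F)$ for the cohomology of the $\tau$-sheafification $F_\tau$. A class $\alpha$ on $\A^1_X$ is \emph{constant} if it comes from $X$, and $\alpha(x)$ denotes its pullback along a point $x$.

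\section{Framed presheaves and motivic spectra}\label{sect:framed}

\subsection{Framed presheaves}
A framed correspondence $(Z,\varphi,\psi)$ of level $m$ from $X$ to $Y$ consists of a closed subset $Z\subset\A^m_X$ finite over $X$, of $m$ functions $\varphi$ with zero set $Z$ on an \'etale neighbourhood of $Z$, and of a morphism $\psi$ from this neighbourhood to $Y$. The neighbourhood is taken up to refinement. These data generate a group $\ZF_m(X,Y)$, subject to additivity for disjoint unions of supports. A \emph{framed linear presheaf} is an additive presheaf on the category with morphisms $\ZF_*=\bigoplus_m\ZF_m$, see \cite{GP1}.

The level one correspondences $\sigma_X=(0,x,\mathrm{pr})$, where $x$ is the coordinate, define a natural endomorphism $\sigma^*$ of the underlying presheaf on $\Sm_k$. The presheaf is \emph{quasi-stable} if $\sigma^*$ is invertible. Let $\HI(k)$ be the category of $\A^1$-invariant quasi-stable framed linear presheaves. Every $\A^1$-invariant presheaf with finite transfers gives an object of $\HI(k)$.

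For $Y\in\Sm_k$, let $\pi_0(Y)$ be the Nisnevich sheafification of $X\mapsto[\Sigma^\infty X_+,\Sigma^\infty Y_+]_{\SH(k)}$.

\begin{theorem}\label{th:quoted}
Let $F\in\HI(k)$.
\begin{enumerate}
\item The presheaves $H^n_\Nis(-,F)$ are $\A^1$-invariant.
\item A section of $F$ that vanishes on a dense open subscheme vanishes Nisnevich locally.
\item Naturally in $Y$, and compatibly with the maps from $Y$, the sheaf $\pi_0(Y)$ is the Nisnevich sheafification of $\varinjlim_m\ZF_m(-,Y)$ modulo $\A^1$-homotopy, the limit being taken along $\sigma_Y$.
\end{enumerate}
\end{theorem}

For perfect $k$, part (1) is \cite[Theorem 1.1]{GP1} and part (3) is in \cite[\S11]{GP2}, both completed by \cite{DP,EHKSY}. For imperfect $k$, part (1) is the main theorem of \cite{Dru}, and for (3) see \cite[Theorem 1.1]{DKO}. Part (2) is \cite[Theorem 3.11]{GP1} over any infinite field, and follows from (1) in general \cite{CHK,HK}. We use (1) and (3) only over $k$ itself, so for perfect $k$ nothing below depends on \cite{Dru}.

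\begin{corollary}\label{cor:phi}
Let $F\in\HI(k)$, let $K/k$ be separable, and let $Y\in\Sm_K$. Every $a\in F(Y)$ defines a morphism $\phi_a\colon\pi_0(Y)\to F_\Nis$ of sheaves on $\Sm_K$ that sends the identity of $Y$ to $a$. It is additive in $a$ and natural in $Y$.
\end{corollary}
\begin{proof}
For $K=k$, send a correspondence $c$ of level $m$ to $c^*(\sigma^*)^{-m}a$. In general $a$ comes from some $Y'\in\Sm_k$. We then compose with $\pi_0(Y)\to\pi_0(Y'\otimes_kK)$, whose target is the restriction of $\pi_0(Y')$ to $\Sm_K$ by continuity of $\SH$.
\end{proof}

\subsection{Motivic spectra}\label{sect:SH}
We use continuity of $\SH$ and the duality $f_\sharp\simeq f_*\Sigma^{\Omega_f}$ for smooth projective $f$, see \cite{Ayo} and \cite[Appendix C]{Hoy}. By Voevodsky's lemma, the presheaf $X\mapsto[\Sigma^\infty X_+,\mathcal E]$ lies in $\HI(K)$ for every $\mathcal E\in\SH(K)$, see \cite[\S3]{GP2}.

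Let $\KK$ be the homotopy module of Milnor--Witt $K$-theory over the prime field, pulled back to any base. By Morel \cite{Mor1,Mor2}, over any field $K$ the suspension spectra are connective, $\KK$ is the zeroth truncation of the sphere, and $\map(\mathbf 1,\Sigma^{1,1}\KK)$ is the group $K_1^\MW(K)$ in degree zero. Duality gives transfers on $K_1^\MW$ along finite \'etale morphisms. They commute with base change and with $\eta$, and they are sums for split morphisms.

\section{The Kummer tame topology}\label{sect:top}

\subsection{Coverings and points}

\begin{definition}
A valued field $Q$ is \emph{tamely closed} if $\cO_Q$ is strictly henselian and $\Gamma_Q$ is divisible by all integers prime to $p$. It is \emph{Kummer closed} if moreover $\Gamma_Q$ is divisible. The same words apply to a field that admits such a valuation.
\end{definition}

Both classes of valued fields are first-order axiomatisable and stable under algebraic extensions. The absolute Galois group of a tamely closed field is a pro-$p$-group. The separable algebraic closure of a subfield in a tamely closed field is tamely closed.

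\begin{definition}
A \emph{tame covering} is a family of \'etale morphisms that is jointly surjective on points with values in tamely closed fields. A \emph{Kummer tame covering} is a family of smooth morphisms that is jointly surjective on points with values in Kummer closed fields. We denote the two topologies by $\tm$ and $\kt$. A pro-smooth henselian local scheme is \emph{$\tm$-local}, respectively \emph{$\kt$-local}, if its residue field is tamely closed, respectively Kummer closed.
\end{definition}

The topology $\tm$ is that of \cite{HS} with base $\Spec k_0$. We need one result on it: for sheaves on an affine scheme, tame cohomology agrees with \v Cech cohomology \cite[\S7]{HS}.

\begin{lemma}\label{lm:points}
Let $\tau\in\{\tm,\kt\}$.
\begin{enumerate}
\item A covering of an affine scheme by finitely presented schemes has a finite subcovering. A finite such covering of a cofiltered limit of affine schemes descends to a covering at a finite stage.
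\item The $\tau$-local schemes form a conservative family of points.
\item If $X$ is $\tau$-local and $Z\subset\A^m_X$ is closed and finite over $X$, then the henselisation of $\A^m_X$ along $Z$ is a finite disjoint union of $\tau$-local schemes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise choose a point that does not lift for each finite subfamily, or for each stage. The ultraproduct of these points along a cofinal ultrafilter does not lift to the given covering, by \L o\'s's theorem.

(2) Coverings of $\tau$-local schemes have sections by smoothness. It remains to factor a point $\Spec Q\to\Spec A$ of the relevant class, with $A$ smooth, through a $\tau$-local scheme. For $\tau=\tm$ take the pro-\'etale henselian local $A$-scheme whose residue field is the separable closure in $Q$ of the residue field of the point. For $\tau=\kt$ take the henselisation of $A[y_a:a\in Q]$ at the kernel of $y_a\mapsto a$. It is pro-smooth over $A$.

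(3) The scheme $Z$ is a finite disjoint union of henselian local schemes, and their residue fields are finite over that of $X$.
\end{proof}

By (1), for a separable extension $K/k$ the cohomology of a smooth $K$-scheme, defined as a limit, is its cohomology on the site $\Sm_K$.

\begin{lemma}\label{lm:septest}
Let $G$ be a presheaf of abelian groups and let $K/k$ be separable. If $a\in G(K)$ vanishes over every separable Kummer closed extension $T/K$, then $a$ vanishes in $G_\kt(K)$.
\end{lemma}
\begin{proof}
For each $T$, the element $a$ vanishes on a smooth $K$-scheme with a $T$-point. These schemes form a $\kt$-covering by Lemma \ref{lm:roots}. Now apply Lemma \ref{lm:points}(1).
\end{proof}

\subsection{Framed transfers on cohomology}
The next statement is a variant of Voevodsky's construction for the Nisnevich and \'etale topologies \cite[Lecture 6]{MVW}.

\begin{proposition}\label{prop:transfers}
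Let $\tau\in\{\tm,\kt\}$. For a bounded below complex $C$ of framed linear presheaves there is a functorial morphism $C\to\cR_\tau C$ of such complexes that represents $C\to R\Gamma_\tau(-,C)$. If $C$ is a quasi-stable presheaf, then so are the presheaves $H^n_\tau(-,C)$.
\end{proposition}
\begin{proof}
Let $X$ run over a conservative set of $\tau$-local schemes. For a framed linear presheaf $F$ put
\[\mathcal GF(Y)=\prod_X\Hom(\ZF_*(X,Y),F(X)).\]
There is a natural morphism of framed linear presheaves $F\to\mathcal GF$, and its kernel has zero stalks. The group $\ZF_*(X,Y)$ is free on the correspondences with connected support. Hence it equals $\bigoplus_{(m,Z,\varphi)}\Z[Y(H)]$, where $H$ is the henselisation of $\A^m_X$ along $Z$. By Lemma \ref{lm:points}(3) each $H$ is $\tau$-local. So $\mathcal GF$ is a product of presheaves $Y\mapsto\mathrm{Maps}(Y(H),F(X))$, and all its augmented \v Cech complexes are exact. Thus it is an acyclic sheaf.

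Iterating with the presheaf cokernel gives an additive functorial acyclic resolution of $F_\tau$. For a complex we take the total complex. Finally, $\sigma^*$ acts on the resolution and extends its action on $F$. If the latter is invertible, then so is the action on cohomology.
\end{proof}

\begin{lemma}\label{lm:vanishing}
Let $G$ be a framed linear presheaf and let $c=(Z,\varphi,\psi)$ be a framed correspondence from $X$ to $Y$, both pro-smooth and affine. Let $\gamma\in H^i_\tm(Y,G)$ be represented by a cocycle $b\in G(Y_i)$ on a tame hypercovering $Y_\bullet\to Y$. Suppose that $b$ vanishes on a smooth $Y_i$-scheme $U$, and that every point of $Z\times_YY_i$ with values in a tamely closed field lifts to $U$. Then $c^*\gamma=0$.
\end{lemma}
\begin{proof}
For \'etale $X'\to X$ and $Y'\to Y$, consider the correspondences obtained from $c|_{X'}$ by keeping an open and closed part of the support and lifting $\psi$ to $Y'$. They generate a subgroup $\mathcal L(Y')(X')\subset\ZF_*(X',Y')$. The stalk of $\mathcal L(Y')$ at a $\tm$-local scheme is $\bigoplus_H\Z[\Hom_Y(H,Y')]$, where $H$ runs over the components of the henselisation along the support. These are $\tm$-local, so $\mathcal L(Y_\bullet)\to\mathcal L(Y)$ is a local quasi-isomorphism.

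Represent $\gamma$ by a cocycle $b'$ of $\cR_\tm G(Y)$. It is cohomologous to $b$ in the total complex of $\cR_\tm G(Y_\bullet)$. So the two morphisms $\mathcal L(Y_\bullet)\to\cR_\tm G[i]$ given by pulling back $b$ and $b'$ are homotopic. The first is zero on stalks, since each $H\to Y_i$ lifts to $U$ by the hypothesis and smoothness. Hence $b'\colon\mathcal L(Y)\to\cR_\tm G[i]$ is zero in the derived category of tame sheaves on $X$. Its composite with $c\colon\Z\to\mathcal L(Y)$ is $c^*\gamma$.
\end{proof}

\section{Injectivity and a constancy criterion}\label{sect:inj}

Let $F\in\HI(k)$. Put $E=\cR_\kt F$ and $H^j=H^j_\kt(-,F)$, and define
\begin{equation}\label{eq:G}
G^0=\coker(F\to H^0),\qquad G^j=H^j\quad(j>0).
\end{equation}
The $G^j$ are quasi-stable framed linear presheaves with $G^j_\kt=0$. Truncations such as $E^{<n}$ are the canonical truncations of complexes of presheaves.

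\begin{lemma}\label{lm:inj0}
A section of $F_\kt$ that vanishes on a dense open subscheme is zero. In particular, if $F(T)=0$ for all separable Kummer closed $T/k$, then $F_\kt=0$.
\end{lemma}
\begin{proof}
The image $\overline F$ of $F$ in $F_\kt$ lies in $\HI(k)$. On a smooth covering the section belongs to $\overline F$, and it still vanishes on a dense open subscheme. So it is zero by Theorem \ref{th:quoted}(2). The second claim follows using Lemma \ref{lm:septest}.
\end{proof}

\begin{proposition}\label{prop:inj}
Suppose that $H^j$ is $\A^1$-invariant for $j<n$. Then a class in $H^n(X)$, $X\in\Sm_k$, that vanishes on a dense open subscheme vanishes Zariski locally.
\end{proposition}
\begin{proof}
We may assume $n>0$. Lift the class to one with support in a nowhere dense closed subset $Z$. By Gabber's presentation lemma \cite{CHK,HK}, Zariski locally $X$ is an \'etale neighbourhood of $Z$ in some $\A^1_B$, where $B$ is smooth and $Z$ is closed in $\A^1_B$ and finite over $B$. By excision it suffices to prove that $H^n_Z(\A^1_B,E)\to H^n(\A^1_B)$ is zero.

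Let $A=R\Gamma_\Nis(-,E^{<n})$. It is $\A^1$-invariant by Theorem \ref{th:quoted}(1). The cone of $A\to E$ is $D=R\Gamma_\Nis(-,E^{\geq n})$. All values of $D$ lie in degrees $\geq n$, and $D$ vanishes on $\kt$-local schemes since $n>0$. For $C\in\{A,E,D\}$ define complexes of presheaves on $\Sm_B$ by
\[C_Z(B')=R\Gamma_{Z_{B'}}(\A^1_{B'},C),\qquad C_+(B')=C(\A^1_{B'}).\]

The morphism $A_Z\to A_+$ is zero in the derived category of presheaves. Indeed, $Z$ is closed in $\PP^1_B$. So after identifying $A_+$ with $A$ by the zero section, the morphism becomes
\[A_Z\to A(\PP^1\times-)\xrightarrow{0^*}A.\]
By $\A^1$-invariance $0^*\simeq1^*\simeq\infty^*$, and the section $\infty$ does not meet $Z$.

Let $B'$ be $\kt$-local and pro-smooth over $B$, and let $W$ be the henselisation of $\A^1_{B'}$ along $Z_{B'}$. By Lemma \ref{lm:points}(3) we have $D(W)=0$. Hence $D_Z(B')\simeq D(W-Z_{B'})[-1]$ lies in degrees $>n$. It follows that $H^n_\kt(B,D_Z)=0$, so $H^n_\kt(B,A_Z)\to H^n_\kt(B,E_Z)$ is surjective. Therefore $H^n_\kt(B,E_Z)\to H^n_\kt(B,E_+)$ is zero. This is the required map, because $E_Z$ and $E_+$ satisfy $\kt$-descent.
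\end{proof}

\begin{corollary}\label{cor:const}
Suppose that $H^j$ is $\A^1$-invariant for $j<n$. Let $X$ be smooth and irreducible, or the spectrum of a separable extension of $k$, and let $K$ be its function field. A class $\alpha\in H^n(\A^1_X)$ is constant in each of the following cases:
\begin{enumerate}
\item its image in $G^n$ is Nisnevich locally zero;
\item $\alpha(u)=\alpha(0)$ in $H^n(K(u))$, where $u$ is the generic point of $\A^1_K$;
\item it becomes constant over every separable Kummer closed extension of $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) and (2) we may assume $X$ smooth, by passing to the limit.

(1) The class comes from $H^n_\Nis(\A^1_X,E^{<n})$ if $n>0$, and from $\overline F_\Nis(\A^1_X)$ if $n=0$. Apply Theorem \ref{th:quoted}(1).

(2) By Proposition \ref{prop:inj}, case (1) applies to $\alpha-\alpha(0)$.

(3) The complex $\ker(0^*\colon E(\A^1\times-)\to E)$ satisfies $\kt$-descent and has no cohomology below degree $n$. So its $n$-th cohomology presheaf is a $\kt$-sheaf. By Lemma \ref{lm:septest}, $\alpha$ is constant over $K$, and case (2) applies.
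\end{proof}

\section{Tame \v Cech classes on \texorpdfstring{$\A^1_K$}{the affine line}}\label{sect:cech}

\begin{proposition}\label{prop:cech}
Let $F\in\HI(k)$ and let $K/k$ be a separable extension with $K$ infinite. Let $U\to\A^1_K$ be a tame covering of finite type with \v Cech nerve $U_\bullet$. If $\alpha\in H^n_\kt(\A^1_K,F)$ is the class of a cocycle $a\in F(U_n)$, then $\alpha(0)=\alpha(1)$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We first split the covering at infinity. Let $d$ be the degree of the generic fibre of $U$, and let $m$ be the prime-to-$p$ part of $d!$. Let $T/K$ be Kummer closed, and let $Q$ be the fraction field of the henselisation of $\PP^1_T$ at $\infty$. The union of the fields $Q(t^{1/e})$, with $e$ prime to $p$, is tamely closed for the composite of the valuation at $\infty$ with that of $T$. So $U$ has a point over a subextension of degree at most $d$. By Kummer theory this subextension lies in $Q(t^{1/m})$.

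The morphism $t\mapsto t^m$ fixes $0$ and $1$. Pulling back along it, we may assume that $U$ has a section over $Q$ for every $T$. We show that $\alpha$ is then constant.

\emph{Step 2.} For $Y\in\Sm_K$ define a presheaf of spectra on $\Sm_K$ by
\[M(Y)\colon X\mapsto\map_{\SH(K)}(\Sigma^\infty X_+,\KK\wedge Y_+).\]
We claim that
\begin{equation}\label{eq:codescent}
|M(U_\bullet)|\to M(\A^1_K)\simeq M(\Spec K)
\end{equation}
is an isomorphism on $\kt$-homotopy sheaves. The cofibre is represented by a motivic spectrum, so its homotopy presheaves lie in $\HI(K)$. By Lemma \ref{lm:inj0} over $K$, it suffices to evaluate at a separable Kummer closed extension $T/K$.

Let $\mathcal N\in\SH(\PP^1_T)$ be the cofibre of $|\Sigma^\infty(U_{\bullet,T})_+|\to\Sigma^\infty(\A^1_T)_+$, all schemes being regarded over $\PP^1_T$. By continuity and duality, the value at $T$ of the cofibre of \eqref{eq:codescent} is the spectrum of global sections of the sheaf
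\[S\mapsto\map_{\SH(S)}(\mathbf 1,\Sigma^{\Omega}\KK\wedge\mathcal N_S)\]
on the small Nisnevich site of $\PP^1_T$. We check that all its stalks vanish.

Let $S$ be the henselisation at a closed point. Then $U_T\times_{\PP^1}S\to\A^1_T\times_{\PP^1}S$ has a section. At $\infty$ this is Step 1, and elsewhere it holds because the residue field is Kummer closed. Thus $\mathcal N$ vanishes over $S$, and over every $S$-scheme.

The remaining stalks are at finite separable extensions $L$ of $T(t)$. Let $\Spec A$ be the fibre of $U$ over $L$. By Section \ref{sect:SH}, the stalk is a shift of the complex of transfers
\[\cdots\to K_1^\MW(A\otimes_LA)\to K_1^\MW(A)\to K_1^\MW(L)\to0.\]
Since $U$ is a tame covering, $A$ has a point over the maximal tamely ramified extension of every strict henselisation of $L$. So the complex is exact by Theorem \ref{th:tsen}. This proves the claim.

\emph{Step 3.} The Nisnevich sheaf $M(Y)$ is connective, with zeroth homotopy sheaf $\pi_0(Y)$. Since $a$ is a cocycle, $\phi_a$ of Corollary \ref{cor:phi} defines a morphism of complexes $\pi_0(U_\bullet)\to F_\Nis[n]$. In hypercomplete $\kt$-sheaves of spectra on $\Sm_K$ we obtain
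\[\Sigma^\infty_{S^1}(\A^1_K)_+\simeq|\Sigma^\infty_{S^1}(U_\bullet)_+|\to|M(U_\bullet)|\to F_\kt[n],\]
and the composite is $\alpha$. By Step 2 the first arrow is identified with the canonical morphism to $M(\Spec K)$, which factors through $\Sigma^\infty_{S^1}(\Spec K)_+$. So $\alpha$ is constant.
\end{proof}

\section{The Frobenius homotopy}\label{sect:pencil}

\begin{proposition}\label{prop:pencil}
Let $T/k$ be separable and Kummer closed, and let $K=T(u)$. Let $G$ be a framed linear presheaf with $G_\kt=0$, and let $\gamma\in H^i_\tm(\A^1_T,G)$. There is a framed correspondence $c$ of level one from $\A^1_K$ to $\A^1_T$ such that
\begin{enumerate}
\item $c(0)-c(1)=u\circ\sigma+c'$, where $u\colon\Spec K\to\A^1_T$ is the generic point and $c'$ is a linear combination of correspondences whose supports map to closed points of $\A^1_T$;
\item $c^*\gamma$ vanishes in $H^i_\tm(\A^1_{T'},G)$ for every separable Kummer closed $T'/K$.
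\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} Represent $\gamma$ by a cocycle $b\in G(Y_i)$ on a tame hypercovering of $\A^1_T=\Spec T[t]$ by \'etale schemes of finite type. The section $b$ vanishes on a $\kt$-covering $U\to Y_i$. Apply Lemma \ref{lm:roots} to the function fields $L$ of the components of $Y_i$. We get finite sets $S_L\subset L^\times$ and an integer $m$ such that every tamely closed point $L\to Q$ with $v(S_L)\subset m\Gamma_Q$ lifts to $U$.

Let $d$ bound the degrees $[L:T(t)]$. Choose a monic $f\in T[t]$ such that the non-zero coefficients of the minimal polynomials over $T(t)$ of all elements of the sets $S_L$ are units of $T[t,f^{-1}]$. Then a tamely closed point $L\to Q$ lifts to $U$ as soon as
\begin{equation}\label{eq:div}
v(h)\in m\,d!\,\Gamma_Q\quad\text{for every monic irreducible factor $h$ of $f$.}
\end{equation}
Indeed, $v(T^\times)$ is divisible by Lemma \ref{lm:schmidt}, so all these coefficients have values in $m\,d!\,\Gamma_Q$. Two non-zero terms of the minimal equation of $s\in S_L$ have the same value. Hence $e\,v(s)\in m\,d!\,\Gamma_Q$ for some $1\leq e\leq d$, and $v(s)\in m\Gamma_Q$.

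\emph{Step 2.} Put $g=(t-u)f$ and $N=\deg g$. Let $q$ be the $p$-part of $m\,d!\,N!$, and define
\[\Phi=(1-\lambda^q)\,g(t)+\lambda^q\,t^N\in K[t,\lambda].\]
This polynomial is monic in $t$, so its zero set $Z$ is finite over $\Spec K[\lambda]$. Let $\cO^h$ be the henselisation of $K[t,\lambda]$ along $Z$. As $f(u)\neq0$, the henselisation $\cO^h_u$ of $K[t]$ at $t=u$ is a direct factor of $\cO^h/\lambda$. Choose $e_1,e_2\in\cO^h$ whose images in $\cO_u^h$ are $f^{-1}$ and $(f^{-1}-f(u)^{-1})/g$. Using $x=t-u$ as the coordinate of the ambient line, put
\[c=(Z,\varphi,\psi),\qquad\varphi=(f(u)^{-1}+e_2\Phi)\,\Phi,\qquad\psi=t-e_1\Phi.\]
The first factor of $\varphi$ is a unit of $\cO^h$, so $c$ is a framed correspondence, and $\psi=t$ on $Z$. In $\cO^h_u$ we have $\varphi=x$ and $\psi=u$. So the part of $c(0)$ supported at $t=u$ is exactly $u\circ\sigma$. The rest of $c(0)$ is supported on $f=0$, and $c(1)$ is supported on $t=0$. This proves (1).

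\emph{Step 3.} By Lemma \ref{lm:vanishing}, to prove (2) it suffices to check the following. Let $Q\supset T'$ be a tamely closed valued field, let $t,\lambda\in Q$ satisfy $\Phi=0$, and let $y\in Y_i(Q)$ lie over $t$. Then $y$ lifts to $U$.

If $t$ is algebraic over $T'$, then $y$ is defined over a finite extension of $T'$. This extension is Kummer closed, so $y$ lifts. Let $t$ be transcendental over $T'$. Then $y$ is an embedding $L\to Q$, and we verify \eqref{eq:div}.

The group $\Delta=v(T'^\times)$ is divisible by Lemma \ref{lm:schmidt}. Extend $v$ to an algebraic closure of $Q$. The non-zero elements algebraic over $T'$ still have values in $\Delta$. If $v(t-z)\in\Delta$ for all roots $z$ of $f$, then \eqref{eq:div} holds. Otherwise fix a root $z$ with $\delta=v(t-z)\notin\Delta$. For $z'$ algebraic over $T'$, the value $v(t-z')=\min(\delta,v(z-z'))$ either equals $\delta$ or lies in $\Delta$. For non-zero $h\in T'[t]$, let $r(h)$ be the number of roots of the first kind, counted with multiplicity. Then
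\[v(h)\equiv r(h)\,\delta\pmod\Delta.\]

We have $r(g)>0$, $r(t^N)\in\{0,N\}$ and $r(g-t^N)<N$. So these three numbers are not all equal. Since $q$ is a power of $p$, the equation $\Phi=0$ gives
\[\lambda^q=\frac{g}{g-t^N},\qquad(1-\lambda)^q=\frac{-t^N}{g-t^N}.\]
Hence $e\delta\in q\Gamma_Q+\Delta=q\Gamma_Q$ for some $1\leq e\leq N$. As $\Gamma_Q$ is divisible prime to $p$, we have $q\Gamma_Q=m\,d!\,N!\,\Gamma_Q$. So $e\,v(h)\in m\,d!\,N!\,\Gamma_Q$ for all $h$, and \eqref{eq:div} follows because $\Gamma_Q$ is torsion free.
\end{proof}

\section{Strict homotopy invariance}\label{sect:main}

\begin{theorem}\label{th:main}
For every $F\in\HI(k)$ and $n\geq0$, the presheaf $H^n_\kt(-,F)$ on $\Sm_k$ is $\A^1$-invariant. Thus it again lies in $\HI(k)$.
\end{theorem}
\begin{proof}
We use induction on $n$, so Corollary \ref{cor:const} is available. If $n=0$, replace $F$ by its image in $F_\kt$. If $n>0$, replace it by $F_\kt$, which lies in $\HI(k)$ by the case $n=0$.

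In the notation of Section \ref{sect:inj}, filter $E$ by the subcomplexes $E_{-1}=F$ and $E_j=E^{\leq j}$ for $j\geq0$. There are triangles of complexes of framed linear presheaves
\[E_{j-1}\to E_j\to G^j[-j],\]
with $G^j$ as in \eqref{eq:G}. Say that a class in $H^n(Y)=H^n_\tm(Y,E)$ has \emph{depth $\leq j$} if it comes from $H^n_\tm(Y,E_j)$. Every class has depth $\leq n$. We prove by induction on $j$ that, for irreducible $X\in\Sm_k$, every $\alpha\in H^n(\A^1_X)$ of depth $\leq j$ is constant. The same then holds for pro-smooth $X$.

Let $j=-1$. The class $\alpha(ut)$ on the affine line over $k(X)(u)$ comes from tame cohomology with coefficients in $F$. It is represented by a \v Cech cocycle with values in $F$. For $n=0$ this holds because $F$ is separated, and for $n>0$ by \cite[\S7]{HS}. Proposition \ref{prop:cech} gives $\alpha(0)=\alpha(u)$, so $\alpha$ is constant by Corollary \ref{cor:const}(2).

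Let $0\leq j\leq n$. By Corollary \ref{cor:const}(3) we may replace $X$ by $\Spec T$, with $T/k$ separable and Kummer closed. Lift $\alpha$ to $H^n_\tm(\A^1_T,E_j)$, and let $\gamma\in H^{n-j}_\tm(\A^1_T,G^j)$ be the image of the lift. Take $c$ from Proposition \ref{prop:pencil}. By Proposition \ref{prop:transfers} and property (2) of $c$, the class $c^*\alpha$ has depth $\leq j-1$ over every separable Kummer closed extension of $T(u)$. It is therefore constant over each of them. By Corollary \ref{cor:const}(3) it is constant over $T(u)$, so
\[c(0)^*\alpha=c(1)^*\alpha.\]

Let $\overline\alpha$ be the image of $\alpha$ in $G^n(\A^1_T)$. The henselisations of $\A^1_T$ at closed points are $\kt$-local, so $\overline\alpha$ vanishes on them. In particular $c'^*\overline\alpha=0$. Property (1) of $c$ now gives $\sigma^*\overline\alpha(u)=0$, and $\overline\alpha(u)=0$ by quasi-stability. Thus $\overline\alpha$ is Nisnevich locally zero, and $\alpha$ is constant by Corollary \ref{cor:const}(1).
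\end{proof}

\begin{corollary}\label{cor:cousin}
Let $F\in\HI(k)$, and let $U$ be the local scheme of a smooth $k$-scheme at a point. For all $n$ the Cousin complex
\[0\to H^n_\kt(U,F)\to H^n_\kt(k(U),F)\to\bigoplus_{x\in U^{(1)}}H^{n+1}_{\kt,x}(U,F)\to\cdots\]
is exact.
\end{corollary}
\begin{proof}
This holds for every $\A^1$-invariant cohomology theory with Nisnevich excision \cite{CHK,HK}.
\end{proof}

\section{The tame motivic localisation}\label{sect:tame}

Let $p>1$. Choose an elliptic curve $J$ over $\mathbb F_p$ with exactly $p$ rational points \cite[Theorem 4.1]{Wat}. By self-duality $J[p]\cong\Z/p\times\mu_p$. Define a semi-abelian variety and a homomorphism by
\[P=(J\times\Gm)/\mu_p,\qquad\rho\colon P\to\Gm,\quad(x,z)\mapsto z^p.\]
The morphism $\rho$ is smooth and surjective, with kernel $J$.

\begin{lemma}\label{lm:rho}
If $\cO_Q$ is strictly henselian, then $\rho(P(Q))=\{a\in Q^\times:v(a)\in p\Gamma_Q\}$.
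\end{lemma}
\begin{proof}
Since $P$ is an extension of an elliptic curve by $\Gm$, we have $P(Q)=P(\cO_Q)\cdot Q^\times$. On the subgroup $\Gm$ the map $\rho$ is the $p$-th power, and $\rho(P(\cO_Q))=\cO_Q^\times$ by smoothness.
\end{proof}

So $\rho$ is a $\kt$-covering. It is not refined by a tame covering, as one sees on the maximal tamely ramified extension of $k((s))$.

\begin{lemma}\label{lm:generate}
The topology $\kt$ is generated by the tame coverings and $\rho$.
\end{lemma}
\begin{proof}
On affine $k$-schemes of finite type, consider the topology generated by the finite tame coverings and by a finite affine covering of $P$ over $\Gm$. By Deligne's theorem \cite[VI.9.0]{SGA4}, a finite family is refined by a composite of base changes of these generators if it is surjective on $R$-points for every $k$-algebra $R$ on which the generators are surjective. Over a smooth scheme such composites involve only smooth schemes. So it suffices to show that any such $R$ is henselian local with Kummer closed residue field $Q$.

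Nisnevich coverings are tame, so $R$ is henselian local. Suppose that $Q$ is not tamely closed. Then its non-trivial finite separable extensions form a tame covering of $\Spec Q$. By Lemma \ref{lm:points}(1), a finite subfamily descends to an affine tame covering of $\Spec A/\mathfrak p$, where $A\subset R$ is finitely generated and $\mathfrak p=\ker(A\to Q)$. Lift its members to affine \'etale $A$-schemes, and add a finite affine covering of the complement of $\Spec A/\mathfrak p$. We get a tame covering of $\Spec A$ to which the given $R$-point does not lift, a contradiction.

So $Q$ is tamely closed. Since $\rho(P(Q))=Q^\times$, it is Kummer closed by Lemma \ref{lm:rho}.
\end{proof}

\begin{lemma}\label{lm:contract}
Let $X\in\Sm_k$ and $f\in\cO(X)^\times$. Let $R_f\subset X$ be the image, in tame sheaves of sets, of the base change of $\rho$ along $f$. There is a pointed homotopy $\PP^1\times(X/R_f)\to X/R_f$ that is constant at $0$ and is the identity at $\infty$.
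\end{lemma}
\begin{proof}
Let $\lambda$ be the coordinate on $\PP^1$, and put $w=\lambda^p/f$. Consider the \'etale schemes over $\PP^1\times X$
\[V_0=\{\lambda\neq\infty,\ z^p-z=w\},\qquad V_\infty=\{\lambda\neq0,\ z^p-z=w^{-1}\}.\]
They form a tame covering, because at a tamely closed point one of $w,w^{-1}$ lies in the strictly henselian ring $\cO_Q$. If such a point lifts to both, then $v(w)\in p\Gamma_Q$, since $v(z^p-z)=p\,v(z)$ whenever the left side is negative. Hence $v(f)\in p\Gamma_Q$. By Lemma \ref{lm:rho} and smoothness of $\rho$, the fibre product of $V_0$ and $V_\infty$ maps into $R_f$.

So the constant map on $V_0$ and the projection on $V_\infty$ glue to a morphism $\PP^1\times X\to X/R_f$. It sends $\PP^1\times R_f$ to the base point. It has the required values, since $V_0$ has a section over $\lambda=0$ and $V_\infty$ has one over $\lambda=\infty$.
\end{proof}

By the \emph{tame motivic localisation} of a presheaf of spectra we mean the initial $\A^1$-invariant tame sheaf of spectra under it, cf.\ \cite[\S2]{Mer}.

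\begin{theorem}\label{th:tame}
Let $p>1$.
\begin{enumerate}
\item The presheaf cokernel $G$ of $\rho$ is an $\A^1$-invariant presheaf with transfers. If $\tau$ is a topology on $\Sm_k$ that refines $\tm$, and $G_\tau$ is $\A^1$-invariant, then $\tau$ refines $\kt$. In particular, $G_\tm$ is not $\A^1$-invariant.
\item Every $\A^1$-invariant tame sheaf of spectra on $\Sm_k$ is a $\kt$-sheaf.
\item Let $C$ be a bounded below complex of presheaves whose cohomology presheaves lie in $\HI(k)$. Then $R\Gamma_\kt(-,C)$ is its tame motivic localisation.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Semi-abelian varieties are $\A^1$-invariant presheaves with transfers, functorially in homomorphisms \cite{BVK}. So $G$ is such a presheaf. The tautological section $\Gm\to G_\tau$ factors through $\Gm/R_{\mathrm{id}}$. The points $0$ and $\infty$ of $\PP^1$ are both $\A^1$-homotopic to $1$, so this section is zero by Lemma \ref{lm:contract}. This means that $\rho$ has sections $\tau$-locally. Now apply Lemma \ref{lm:generate}.

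(2) Let $\mathcal E$ be such a sheaf. By Lemma \ref{lm:contract} it vanishes on the pointed sheaf $X/R_f$. So $\mathcal E(X)\simeq\mathcal E(R_f)$, that is, $\mathcal E$ satisfies descent for every base change of $\rho$. The sieves for which a presheaf satisfies descent universally form a topology, cf.\ \cite[Appendix C]{Hoy}. We conclude by Lemma \ref{lm:generate}.

(3) The complex $R\Gamma_\kt(-,C)$ is a tame sheaf. It is $\A^1$-invariant by Theorem \ref{th:main} and the hypercohomology spectral sequence. As $C$ is bounded below, $R\Gamma_\kt(-,C)$ is its $\kt$-sheafification as a presheaf of spectra. The universal property now follows from (2).
\end{proof}

\appendix

\section{Kummer closed fields}\label{app:val}

\begin{lemma}\label{lm:schmidt}
Every valuation of a Kummer closed field $T$ has divisible value group.
\end{lemma}
\begin{proof}
Let $V$ be a valuation ring that makes $T$ Kummer closed, and let $V'$ be another valuation ring. The value group of the ring $VV'$ is a quotient of that of $V$, so it is divisible. Let $\overline V,\overline V'$ be the valuation rings induced on the residue field $\kappa$ of $VV'$. It remains to treat $\overline V'$, which we may assume non-trivial.

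We claim that the henselisation of $(\kappa,\overline V')$ is separably closed. If $\overline V$ is trivial, then $\kappa$ itself is separably closed. Otherwise the henselisation carries two independent non-trivial henselian valuations, and the claim is the theorem of F.\,K.~Schmidt \cite[Theorem 4.4.1]{EP}. Value groups of separably closed fields are divisible, and henselisation does not change the value group.
\end{proof}

\begin{lemma}\label{lm:roots}
Let $(U_i)$ be a family of schemes of finite type over a field $L\supset k_0$. Suppose that over every separable Kummer closed extension of $L$ some $U_i$ has a point. Then there are a finite set $S\subset L^\times$ and an integer $m\geq1$ such that, over every tamely closed valued extension $Q/L$ with $v(S)\subset m\Gamma_Q$, some $U_i$ has a point. In particular this holds over every Kummer closed extension.
\end{lemma}
\begin{proof}
Otherwise there is a counterexample for each pair $(S,m)$. A suitable ultraproduct $Q$ of them is tamely closed, no $U_i$ has a $Q$-point, and $\Gamma_Q$ contains the divisible hull $\Delta$ of $v(L^\times)$. Passing to an elementary extension, we may assume that the residue field of $Q$ has cardinality greater than $|L|+\aleph_0$.

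For each $\delta\in\Delta$ choose $m_\delta\geq1$, $a_\delta\in L^\times$ and $t_\delta\in Q$ with $v(a_\delta)=m_\delta\delta$ and $v(t_\delta)=\delta$. Multiplying the $t_\delta$ by units, by transfinite recursion, we make the residues of the elements $t_\delta^{m_\delta}/a_\delta$ algebraically independent over the residue field of $L$. By Abhyankar's inequality, the $t_\delta$ generate a purely transcendental extension of $L$ with value group $\Delta$. Its separable algebraic closure in $Q$ is tamely closed with value group $\Delta$. So it is a separable Kummer closed extension of $L$ over which no $U_i$ has a point, a contradiction.
\end{proof}

\section{A Tsen theorem for tame coverings}\label{app:tsen}

Let $T$ be a Kummer closed valued field of characteristic exponent $p$, whose valuation ring $V$ contains the prime field. Let $L/T$ be finitely generated of transcendence degree one. For a valuation ring $W\supset V$ of $L$, let $L_W$ be the fraction field of its strict henselisation. For a finite \'etale $L$-algebra $A$ and a functor $\mathcal F$ with finite \'etale transfers, the alternating sums of transfers form a complex
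\[C(\mathcal F)=\bigl[\cdots\to\mathcal F(A\otimes_LA)\to\mathcal F(A)\to\mathcal F(L)\to0\bigr].\]

\begin{theorem}\label{th:tsen}
Suppose that for every $W$ the algebra $A$ has a point over a finite extension of $L_W$ of degree prime to $p$. Then $C(K_1^\MW)$ is exact.
\end{theorem}
\begin{proof}
We use two standard facts. If $A$ has a point over a finite separable extension $L'/L$, then the complex for $L'$ is contractible, and for a Galois module $\mathcal F$ the homology of $C(\mathcal F)$ is killed by $[L':L]$. Also, a left exact functor of finite cohomological dimension preserves exact complexes of acyclic objects.

\emph{Step 1. The complex $C(\Gm\otimes\Z_{(\ell)})$ is exact for primes $\ell\neq p$.} The Galois group of $T$ is pro-$p$, so $\mathrm{cd}_\ell L\leq1$ by \cite[II.4.2]{Ser}. By Hilbert 90 and the Kummer sequence, $\Gm\otimes\Z_{(\ell)}$ is acyclic over all finite separable extensions of $L$. So our complex consists of the invariants of an exact complex of acyclic Galois modules over $\Z_{(\ell)}$. Galois cohomology of $\Z_{(\ell)}$-modules vanishes above degree two, and the claim follows.

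\emph{Step 2. For $p>1$ and $r\geq1$ the complex $C(\nu(r))$ is exact, where $\nu(r)=K_r^{\mathrm M}/p$.} By Bloch--Gabber--Kato \cite[Theorem 2.1]{BK}, $\nu(r)$ is an \'etale sheaf on $\Spec L$. Let $X_i$ run over the integral projective $V$-schemes with function field $L$. They are flat and finitely presented, with one-dimensional fibres. Let $\cX$ be the limit of their \'etale topoi, with projections $p_i$. The local rings of $\varprojlim X_i$ are the rings $W$. For $j\colon\Spec L\to\cX$, the stalks of $j_*\mathcal F$ are the groups $\mathcal F(L_W)$.

Let $\mathcal M$ be a sheaf on $\cX$ killed by $p$, and let $X_{i,s}$ be the closed fibre of $X_i$. By continuity and proper base change \cite[VI.8.7, XII.5.5]{SGA4},
\begin{equation}\label{eq:pbc}
H^n(\cX,\mathcal M)=\varinjlim H^n(X_{i,s},p_{i*}\mathcal M).
\end{equation}
This vanishes for $n\geq2$, since $X_{i,s}$ is a curve over a separably closed field of characteristic $p$ \cite[X.5.2]{SGA4}.

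We show that $H^1(\cX,j_*\nu(1))=0$. Let $\mathcal D=j_*\Gm/\Gm$. Its stalks are the value groups of the rings $W$, so there is an exact sequence
\[0\to\Gm/p\to j_*\nu(1)\to\mathcal D/p\to0.\]
The sheaf $\mathcal D/p$ is the filtered union of subsheaves $\mathcal M$ generated by finitely many elements of $L^\times$. Such an $\mathcal M$ has closed support, and the image of the support in $X_i$ is closed. Suppose that $W$ lies over a non-closed point of $X_{i,s}$. Then its residue field is transcendental over that of $V$, so its value group is torsion over $\Gamma_T$. As $\Gamma_T$ is divisible, this group equals $\Gamma_T$, and the stalk of $\mathcal D/p$ is zero. So on $X_{i,s}$ the sheaf $p_{i*}\mathcal M$ is supported at finitely many closed points. By \eqref{eq:pbc} we get $H^1(\cX,\mathcal D/p)=0$.

Next, $H^2(X_i,\Gm)=0$, as in the theorem of Artin and Grothendieck \cite[\S3]{Gro}. Indeed, the stack of trivialisations of a $\Gm$-gerbe on $X_i$ is algebraic and locally of finite presentation over $V$ \cite[Theorem 1.3]{HR}. It is smooth, because coherent $H^2$ vanishes on relative curves. It is surjective, because $H^2(-,\Gm)$ vanishes on curves over algebraically closed fields \cite[\S1]{Gro}. So it has a section over the strictly henselian ring $V$.

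It follows that $H^1(\cX,\Gm)\to H^1(\cX,\Gm/p)\to H^1(\cX,j_*\nu(1))$ are surjective. The composite factors through $H^1(\cX,j_*\Gm)$, which is zero by Hilbert 90. Hence $H^1(\cX,j_*\nu(1))=0$.

Let $L'/L$ be finite separable, with associated topos $\cX'$. Over each $W$ the morphism $\cX'\to\cX$ is given by the integral closure of $W$ in $L'$, so it has no higher direct images. Thus $H^1(\cX,j_*\Ind_{L'}^L\nu(1))=0$. Consider the morphisms
\[j_*\Ind_{L'}^L\nu(1)\to j_*\nu(r),\qquad g\mapsto\mathrm{tr}\{g,b_2,\dots,b_r\},\]
for all $L'$ and all $b_2,\dots,b_r\in L'^\times$. They are jointly surjective on stalks. Since $H^1$ is right exact on sheaves killed by $p$ and commutes with direct sums, $H^1(\cX,j_*\nu(r))=0$. The same holds for $L'$, so all the sheaves $j_*\Ind_{L'}^L\nu(r)$ are acyclic.

Therefore $C(\nu(r))$ is the complex of global sections of a complex of acyclic sheaves on $\cX$. The homology of each stalk is killed by $p$ and, by the hypothesis on $A$, by an integer prime to $p$. So this complex of sheaves is exact, and so is $C(\nu(r))$.

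\emph{Step 3.} The homology of $C(\Gm)$ has finite exponent. It is $p$-primary by Step 1, and $p$ acts on it bijectively by Step 2. So $C(\Gm)$ is exact.

Filter $K_1^\MW$ by $\Fil^r=\eta^rK^\MW_{r+1}$. This filtration is preserved by transfers. Since $K^\MW_{r+1}$ is generated by symbols, $\Fil^r=I^r\cdot K_1^\MW$, where $I$ is the fundamental ideal of the Grothendieck--Witt ring \cite[Chapter 3]{Mor2}. We have $\Fil^0/\Fil^1=\Gm$. For $r\geq1$ there are maps
\begin{equation}\label{eq:milnor}
K^{\mathrm M}_{r+1}/2\xrightarrow{\eta^r}\Fil^r/\Fil^{r+1}\xrightarrow{\eta}I^{r+1}/I^{r+2},
\end{equation}
and the first is surjective. If $p\neq2$, then $K_2^{\mathrm M}/2$ and $I^2$ vanish on finite separable extensions of $L$, as $\mathrm{cd}_2L\leq1$. So $\Fil^1=\Fil^2=0$ and we are done.

Let $p=2$. The composite \eqref{eq:milnor} is bijective by Kato \cite{Kat1}, so $\Fil^r/\Fil^{r+1}=\nu(r+1)$. The induced transfers on the graded pieces are the usual traces, as one checks over a separable closure. By the above, each homology class of $C(K_1^\MW)$ is represented by a cycle in $\Fil^r$, for every $r$.

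The filtration may be infinite, so one more argument is needed. The field $L$ is the filtered union of its subfields $L_1$ finite over $L^2$, and $A$ descends uniquely to an \'etale $L_1$-algebra $A_1$. The triple $(T^2,L_1,A_1)$ satisfies our hypotheses. So each homology class for $L$ comes from some $L_1$, where it is represented by a cycle in $\Fil^r$ with $2^r>[L_1:L^2]$.

Let $B_1/L_1$ be finite separable and put $B=B_1\otimes_{L_1}L$. Then $B_1\subset B^2L_1$, so any $r$ elements of $B_1^\times$ are $2$-dependent in $B$. Their Pfister form is therefore isotropic over $B$, and so metabolic \cite[\S6]{EKM}. Thus $I^r(B_1)\to I^r(B)$ is zero, and the cycle vanishes over $L$.
\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[Ayo]{Ayo} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315 (2007).

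\bibitem[BVK]{BVK} L.~Barbieri-Viale, B.~Kahn, \emph{On the derived category of 1-motives, I}, arXiv:0706.1498.

\bibitem[BK]{BK} S.~Bloch, K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986), 107--152.

\bibitem[CHK]{CHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem[Dru]{Dru} A.~Druzhinin, \emph{Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv preprint, 2021.

\bibitem[DK\O]{DKO} A.~Druzhinin, H.~Kolderup, P.\,A.~\O stv\ae r, \emph{The trivial fiber topology and framed motives over the integers}, arXiv:2012.07365.

\bibitem[DP]{DP} A.~Druzhinin, I.~Panin, \emph{Surjectivity of the \'etale excision map for homotopy invariant framed presheaves}, arXiv:1808.07765.

\bibitem[DS]{DS} A.~Druzhinin, O.~Sande, \emph{Hypercomplete \'etale framed motives and comparison of stable homotopy groups of motivic spectra and \'etale realizations over a field}, arXiv:2408.09990.

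\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem[EHKSY]{EHKSY} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo, M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021), 431--549.

\bibitem[EP]{EP} A.~Engler, A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Gar]{Gar} G.~Garkusha, \emph{Frobenius and perfection in framed motives}, arXiv:2611.18212.

\bibitem[GP1]{GP1} G.~Garkusha, I.~Panin, \emph{Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020), 1--94.

\bibitem[GP2]{GP2} G.~Garkusha, I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. 34 (2021), 261--313.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

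\bibitem[HR]{HR} J.~Hall, D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), 1633--1675.

\bibitem[HK]{HK} A.~Hogadi, G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014), 3603--3658.

\bibitem[HS]{HS} K.~H\"ubner, A.~Schmidt, \emph{The tame site of a scheme}, Invent. Math. 223 (2021), 379--443.

\bibitem[Kat1]{Kat1} K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. 66 (1982), 493--510.

\bibitem[Kat2]{Kat2} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie II. Logarithmic flat topology}, Tokyo J. Math. 44 (2021), 125--155.

\bibitem[MVW]{MVW} C.~Mazza, V.~Voevodsky, C.~Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.

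\bibitem[Mer]{Mer} A.~Merici, \emph{Motivic $p$-adic tame cohomology}, arXiv:2408.02499.

\bibitem[Mor1]{Mor1} F.~Morel, \emph{The stable $\A^1$-connectivity theorems}, $K$-Theory 35 (2005), 1--68.

\bibitem[Mor2]{Mor2} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem[Sus]{Sus} A.~Suslin, \emph{Motivic complexes over nonperfect fields}, Ann. $K$-Theory 2 (2017), 277--302.

\bibitem[SV]{SV} A.~Suslin, V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143 (2000), 87--137.

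\bibitem[Wat]{Wat} W.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 2 (1969), 521--560.

\end{thebibliography}
\end{document}
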